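\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Strong unique continuation in residually stressed bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong unique continuation for the isotropic elasticity system with a smooth residual stress. The property holds at a point where the stress is hydrostatic. For every other admissible value of the stress, we construct a medium in which it fails. The Lam\'e parameters and the density of this medium are constant, and the stress can be arbitrarily small. Under a mild restriction on the stress, we also find the critical rate of vanishing of solutions and the critical Gevrey index of the coefficients.
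\end{abstract}

\maketitle

\section{Introduction}

A solid that has been welded, rolled or quenched usually remains stressed after all loads are removed. If the solid occupies a domain $\Omega\subset\R^3$, this residual stress is a symmetric tensor field $R$ such that
\begin{equation}\label{eq}
\dv R=0\quad\text{in }\Omega,\qquad Rn=0\quad\text{on }\partial\Omega,
\end{equation}
where $n$ is the normal. In the simplest model of such a body (see \cite{Ho,Man}), a time-harmonic displacement $u$ of frequency $\omega\geq0$ solves the system
\begin{equation}\label{sys}
\dv\sigma+\omega^2\rho u=0,\qquad
\sigma=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T)+(\nabla u)R .
\end{equation}
Here $(\nabla u)_{jk}=\partial_ku_j$ and the divergence is taken along rows. The Lam\'e parameters $\lambda,\mu$, the density $\rho>0$ and the stress $R$ are real and smooth. We always assume that
\begin{equation}\label{ell}
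S:=\mu I+R>0,\qquad \lambda+\mu>0,
\end{equation}
and set $P=(\lambda+2\mu)I+R$. Then the system is elliptic and its solutions are smooth. The matrices $S$ and $P$ govern shear and compressional waves respectively. We say that {\it strong unique continuation} holds at $x_0$ if every solution that is defined near $x_0$ and vanishes to infinite order at $x_0$ is zero near $x_0$.

For $R=0$ this property was proved in \cite{AM}. In the presence of a residual stress, continuation from open sets was obtained in \cite{NW} for small $R$ and in \cite{UW} for general $R$. Strong unique continuation was proved by C.-L.~Lin \cite{L1} for a small stress vanishing at $x_0$, and by Y.-H.~Lin \cite{L2} for a general stress and Gevrey coefficients of sufficiently low index (see also \cite{CK,KNS} for related equations). The Gevrey hypothesis in \cite{L2} is motivated by the counterexamples of Alinhac \cite{Al}. These concern scalar operators with a freely chosen lower order term. They do not decide the question for \eqref{sys}, whose coefficients are few, real, and subject to \eqref{eq}.

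In this paper we settle the question for smooth coefficients. Let $R_{\min}$ and $R_{\max}$ be the extreme eigenvalues of $R(x_0)$. Evaluating $\lambda$ and $\mu$ at $x_0$, define $\theta\in(0,\pi/4]$ and $\alpha_0\geq0$ by
\begin{equation}\label{a0}
\tan^4\theta=\frac{(\mu+R_{\min})(\lambda+2\mu+R_{\max})}{(\mu+R_{\max})(\lambda+2\mu+R_{\min})},
\qquad \alpha_0=\frac{\pi}{2\theta}-2 .
\end{equation}
Thus $\alpha_0=0$ exactly when $R(x_0)$ is {\it hydrostatic}, i.e., a multiple of the identity. In this case strong unique continuation holds at $x_0$. For every other value of $R(x_0)$ and every $0<\alpha<\alpha_0$, we construct a smooth equilibrated stress with this value and a nontrivial local solution of size $O(\exp(-c|x-x_0|^{-\alpha}))$. The parameters $\lambda,\mu,\rho$ in the example are constant and the frequency is arbitrary. We also prove that no $\alpha>\alpha_0$ is possible, provided $\alpha_0\leq1$. Under this restriction, the critical Gevrey index for strong unique continuation is exactly $1+1/\alpha_0$.

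Our counterexample follows the classical scheme of Pli\'s \cite{Pl} and Cohen, which Alinhac \cite{Al} applied at a single point. A wave is cut off where another wave is much larger, and the error is moved into the coefficients. The point here is to move the whole error into $R$ without violating \eqref{eq}. In the uniqueness part we pass to a system for the pair $(u,\dv u)$, as in \cite{NW}, and use Carleman weights with a power singularity, as in \cite{Le,CGT,CK,L2}. The new ingredient there is a weight that reaches the exponent $\alpha_0$. The hydrostatic case is close to \cite{L1,CK} and is included to complete the picture.

The paper has three more sections. Section~2 provides compressional and shear waves that decay rapidly at the vertex of a sector. In Section~3 we glue four such waves into a counterexample. The uniqueness theorem and its consequence for Gevrey coefficients are proved in Section~4. From now on $x_0=0$ and $A:\nabla^2=\sum A_{jk}\partial_j\partial_k$. The Gevrey class $G^s$ consists of the functions that locally satisfy $|\partial^\beta f|\leq C^{|\beta|+1}(|\beta|!)^s$.

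\section{Waves in a uniformly stressed medium}

In this section $\lambda,\mu,\rho$ and $R=R^0$ are constant, and $0<\alpha<\alpha_0$. Choose the axes so that $R^0=\diag(R_1,R_2,R_3)$ with $R_1=R_{\max}$ and $R_2=R_{\min}$. Let $S_k$ and $P_k$ be the diagonal entries of $S$ and $P$. We consider displacements $(u_1,u_2,0)$ independent of $x_3$ and identify them with plane vector fields. System \eqref{sys} becomes
\begin{equation}\label{L0}
L_0u:=S:\nabla^2u+(\lambda+\mu)\nabla\dv u+\omega^2\rho u=0 .
\end{equation}
It is solved by the compressional wave $\nabla\varphi$ if $P:\nabla^2\varphi+\omega^2\rho\varphi=0$. It is solved by the shear wave $\nabla^\perp\varphi=(-\partial_2\varphi,\partial_1\varphi)$ if $S:\nabla^2\varphi+\omega^2\rho\varphi=0$.

Set $m=\cot\theta>1$ and $y_k=(P_kS_k)^{-1/4}x_k$ for $k=1,2$. Since $m^4=S_1P_2/(P_1S_2)$, the operators $P:\nabla^2$ and $S:\nabla^2$ act on functions of $y$ as positive multiples of
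$$
m^{-2}\partial_{y_1}^2+\partial_{y_2}^2\qquad\text{and}\qquad
\partial_{y_1}^2+m^{-2}\partial_{y_2}^2 .
$$
Let $(r,t)$ be polar coordinates in the $y$-plane, with angles understood modulo $2\pi$. We introduce four linear functions of $y$:
$$
z_j=r\big(m\cos(t-j\pi/2)+i\sin(t-j\pi/2)\big),\qquad j=0,1,2,3 .
$$
Then $P:\nabla^2$ is a multiple of the Laplacian of the $z_j$-plane for even $j$, and so is $S:\nabla^2$ for odd $j$.

The $j$-th wave will be roughly of the size $e^{-h_j}$, where
$$
h_j(y)=\re z_j^{-\alpha}=r^{-\alpha}h(t-j\pi/2),\qquad
h(t)=\re\,(m\cos t+i\sin t)^{-\alpha}.
$$
The function $h$ is even. The inequality $\alpha<\alpha_0$ means that $(\alpha+2)\theta<\pi/2$, and hence
\begin{equation}\label{hp}
h'(\pi/4)=\alpha\Big(\frac{m^2+1}{2}\Big)^{-\alpha/2}\cos\big((\alpha+2)\theta\big)>0 .
\end{equation}
Moreover, $|\arg z_0|\leq\theta$ for $|t|\leq\pi/4$. So we can fix $\eps\in(0,\pi/16)$ with the following two properties. First,
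\begin{equation}\label{mono}
h'>0\quad\text{on }[\pi/4-2\eps,\pi/4+2\eps].
\end{equation}
Second, $z_j$ maps the sector $\Gamma_j=\{r>0,\ |t-j\pi/2|\leq\pi/4+2\eps\}$ into
$$
\Sigma=\big\{z\neq0:\ |\arg z|<\min\big(\pi/2,\pi/(2\alpha)\big)\big\}.
$$
In particular, $h_j\geq cr^{-\alpha}$ on $\Gamma_j$ with some $c>0$.

We need estimates at complex points. Given $y^0\in\Gamma_j$, put $r=|y^0|$ and
$$
B(y^0)=\{y\in\C^2:\ |y-y^0|<\kappa r\},
$$
where $\kappa>0$ is a small constant. For a holomorphic $f$ on this ball, set $f^*(y)=\overline{f(\bar y)}$. For a differential operator $Y$, define $Y^*$ by $Y^*f^*=(Yf)^*$. If $\kappa$ is small, then $z_j$ and $z_j^*$ map all the balls into a fixed narrower sector in $\Sigma$, and $|z_j|$, $|z_j^*|$ are comparable to $r$. Also
\begin{equation}\label{osc}
|\re z_j^{-\alpha}-h_j(y^0)|+|\re\,(z_j^*)^{-\alpha}-h_j(y^0)|\leq C\kappa r^{-\alpha}
\quad\text{on }B(y^0).
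\end{equation}
All asymptotic relations below are uniform on $B(y^0)$ as $r\to0$.

Fix $j$ and use $z=z_j$ and $z^*=z_j^*$ as independent variables. The equation for the potential reads $\partial_z\partial_{z^*}\varphi=c_j\varphi$ with a real constant $c_j$. We solve it by Vekua's series
$$
\Phi=\sum_{n=0}^\infty\frac{(c_jz^*)^n}{n!}(J^nw)(z),\qquad
w(z)=\exp(-z^{-\alpha}),\qquad (Jf)(z)=\int_0^zf(\zeta)\,d\zeta .
$$
Since $|w|$ increases along every ray of $\Sigma$, we have $|J^nw|\leq|z|^n|w|/n!$. Therefore the series converges, solves the equation, and has the form $\Phi=w(1+E)$ with a holomorphic $E=O(|z||z^*|)$. By Cauchy's estimates, the logarithmic derivative $G=\partial_z\Phi/\Phi$ satisfies
$$
\partial_z^k\big(G-\alpha z^{-\alpha-1}\big)=O(r^{1-k}),\qquad k\geq0 .
$$
Consequently $|G|\to\infty$, and $g=G^{-2}\partial_zG$ has modulus comparable to $r^\alpha$. The derivatives $\Phi_n=\partial_z^n\Phi$ satisfy
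\begin{equation}\label{Phi}
\Phi_n=\Phi\,G^n\Big(1+\frac{n(n-1)}2\,g+O(r^{2\alpha})\Big),\qquad
\partial_{z^*}\Phi_{n+1}=c_j\Phi_n .
\end{equation}

We take $\Phi_3$ as the potential. Let $e_j=\nabla z$ for even $j$ and $e_j=\nabla^\perp z$ for odd $j$, the derivatives being taken in $x$. The constant vectors $e_j,\bar e_j$ form a basis of $\C^2$. The complex wave is
$$
V=\Phi_4e_j+c_j\Phi_2\bar e_j,
$$
and $v_j=V+V^*$ is a solution of \eqref{L0} that is real at real points.

Next we find a second order operator that annihilates $V$. By \eqref{Phi},
$$
D:=\Phi_6\Phi_2-\Phi_4^2=\Phi^2G^8\big(4g+O(r^{2\alpha})\big)
$$
does not vanish for small $r$, and
$$
a:=\frac{\Phi_4\Phi_0-\Phi_2^2}{D}=O(|G|^{-4}),\qquad
b:=\frac{\Phi_4\Phi_2-\Phi_6\Phi_0}{D}=O(|G|^{-2}).
$$
These functions solve the equations $a\Phi_6+b\Phi_4+\Phi_2=0$ and $a\Phi_4+b\Phi_2+\Phi_0=0$. Hence the operator
$$
Y=\partial_{z^*}^2+c_jb\,\partial_z\partial_{z^*}+c_j^2a\,\partial_z^2
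$$
annihilates $\Phi_4$ and $\Phi_2$. Thus $YV=0$ and $Y^*V^*=0$. On the other hand,
$$
Y^*\Phi_n=\Phi_{n+2}+c_j^2b^*\Phi_n+c_j^4a^*\Phi_{n-2},\qquad n=2,4,
$$
so that $Y^*v_j=Y^*V=\Phi_6(e_j+o(1))$. We set $Z_j=\Phi_6^{-1}Y^*$. Using \eqref{osc} and \eqref{Phi}, and bounding powers of $1/r$ by $\exp(\kappa r^{-\alpha})$, we arrive at the following statement.

\begin{prop}\label{waves}
There is a constant $C_0$ such that the following holds if $\kappa$ is small, $y^0\in\Gamma_j$ and $r=|y^0|<r_0(\kappa)$. The wave $v_j$ and the coefficients of $Z_j$ are holomorphic on $B(y^0)$, and on this ball
\begin{gather*}
Z_jv_j=e_j+o(1),\qquad Z_j^*v_j=\bar e_j+o(1),\\
|v_j|+|\nabla v_j|+|\nabla^2v_j|\leq\exp\big(-h_j(y^0)+C_0\kappa r^{-\alpha}\big).
\end{gather*}
The operators $Z_j$ and $Z_j^*$ contain only second order derivatives, and their coefficients are bounded by $\exp\big(h_j(y^0)+C_0\kappa r^{-\alpha}\big)$.
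\end{prop}

\section{The non-uniqueness theorem}

By \eqref{mono}, each of the four waves becomes exponentially smaller than its neighbor as soon as it crosses a diagonal of the $y$-plane. This is what allows us to cut it off.

\begin{thm}\label{non}
Let constants $\lambda,\mu$ and a symmetric matrix $R^0$ satisfy \eqref{ell}, with $R^0$ not hydrostatic. Let $\rho>0$ and $\omega\geq0$ be constants, $0<\alpha<\alpha_0$, and $s>1+1/\alpha$. For every domain $\Omega\ni0$ there exist

{\rm(i)} a real symmetric tensor field $R\in G^s$, compactly supported in $\Omega$, such that $\dv R=0$ and $R(0)=R^0$;

{\rm(ii)} a real smooth solution $u$ of \eqref{sys} in a neighborhood of $0$, which does not vanish identically in any neighborhood of $0$ and satisfies
$$
|u(x)|\leq C\exp(-c|x|^{-\alpha})\qquad\text{with some } c>0 .
$$
Given an integer $k$, one can also achieve $\|R\|_{C^k}\leq C'|R^0|$, where $C'$ depends only on $k$ and $\Omega$.
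\end{thm}

The tensor $R$ satisfies both conditions in \eqref{eq}. If $R^0$ is small, then \eqref{ell} holds in the whole body. Thus an arbitrarily small residual stress can destroy strong unique continuation in a homogeneous isotropic material. In agreement with the definition of that property, the solution is constructed only near the point. It vanishes to infinite order on a segment of the $x_3$-axis.

\begin{proof}
Put $s'=s-1/\alpha>1$. Choose an even $G^{s'}$ function $\chi$ on the circle that equals $1$ near $\{|t|\leq\pi/4+\eps\}$ and is supported in $\{|t|<\pi/4+2\eps\}$. For small $r>0$, set
$$
u=\sum_{j=0}^3\chi_jv_j,\qquad \chi_j(y)=\chi(t-j\pi/2).
$$
Since $h_j\geq cr^{-\alpha}$ on $\Gamma_j$, Proposition \ref{waves} with a small $\kappa$ and Cauchy's estimates show that every derivative of $u$ is $O(\exp(-c'r^{-\alpha}))$ with $c'>0$. So $u$ extends smoothly by zero to $r=0$. It satisfies the estimate in (ii) because $r\leq C|x|$.

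The error $F=L_0u$ is supported in the eight sectors
$$
\pi/4+\eps\leq\pm(t-j\pi/2)\leq\pi/4+2\eps
$$
and vanishes near their boundary rays. The sectors meet only at the origin. We are going to find a real symmetric $2\times2$ matrix field $Q(x_1,x_2)$ of class $G^s$, vanishing to infinite order at $0$, such that
\begin{equation}\label{Q}
Q:\nabla^2u=-F .
\end{equation}

Set $Q=0$ outside the eight sectors, and consider one of them. There $u=v_l+\chi_jv_j$, where $l=j\pm1$ modulo $4$, and $F=L_0(\chi_jv_j)$. By \eqref{mono} and the evenness of $h$, there is $\gamma>0$ such that
$$
h_j-h_l\geq4\gamma r^{-\alpha}
$$
in the sector. Choose $\kappa$ with $C_0\kappa\leq\gamma$. Proposition \ref{waves} shows that $Z_l(\chi_jv_j)$ and $Z_l^*(\chi_jv_j)$ are $O(r^{-2}\exp(-2\gamma r^{-\alpha}))$. Therefore
\begin{equation}\label{est}
Z_lu=e_l+o(1),\quad Z_l^*u=\bar e_l+o(1),\quad
|F|\leq Cr^{-2}\exp(-h_j+\gamma r^{-\alpha}).
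\end{equation}
For small $r$, the linear system
$$
q\,Z_lu+q'Z_l^*u=-F
$$
thus has a unique solution $(q,q')\in\C^2$, and $|q|+|q'|\leq C|F|$. Define $Q$ by the operator identity
$$
Q:\nabla^2=qZ_l+q'Z_l^* .
$$
Since $u$ and $F$ are real, uniqueness gives $q'=\bar q$, so $Q$ is real. It satisfies \eqref{Q}, vanishes near the boundary rays, and is $O(\exp(-\gamma r^{-\alpha}))$.

To estimate the derivatives of $Q$, fix $y^0$ in the sector and write $y=y^0+r\xi$ with $r=|y^0|$. Since $\chi_j$ is homogeneous of degree zero, the functions $\tilde\chi(\xi)=\chi_j(y^0+r\xi)$ satisfy $G^{s'}$ estimates on the real ball $|\xi|<\kappa$, uniformly in $y^0$. The vectors $Z_lu$, $Z_l^*u$ and $F$ are affine functions of the $2$-jet of $\tilde\chi$, with coefficients holomorphic in $\xi$. Replace the jet by an independent variable ranging over a fixed large complex ball, and let $\xi$ range over the complex ball $|\xi|<\kappa$. By Proposition \ref{waves}, estimates \eqref{est} remain valid, with $h_j$ evaluated at $y^0$.

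Hence $Q(y^0+r\xi)$ is the composition of two maps. The inner one sends $\xi$ to the pair consisting of $\xi$ and the $2$-jet of $\tilde\chi$. The outer one is holomorphic on a fixed domain and bounded there by $C\exp(-\gamma r^{-\alpha})$. Cauchy's estimates and the composition rule for Gevrey functions give
$$
|\partial^\beta Q(y^0)|\leq C^{|\beta|+1}(|\beta|!)^{s'}\,r^{-|\beta|}\exp(-\gamma r^{-\alpha})
$$
with $C$ independent of $y^0$ and $\beta$. So $Q$ is smooth and vanishes to infinite order at $0$. Since $\sup_{r>0}r^{-n}\exp(-\gamma r^{-\alpha})\leq C^n(n!)^{1/\alpha}$, it belongs to $G^s$.

The plane field $Q$ need not be divergence free. We restore equilibrium by means of the components $R_{j3}$, which do not act on our solution. For any symmetric $2\times2$ matrix field $H(x_1,x_2,x_3)$, the formulas
$$
R_{jk}=\partial_3^2H_{jk},\qquad
R_{j3}=R_{3j}=-\sum_{k}\partial_3\partial_kH_{jk},\qquad
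R_{33}=\sum_{j,k}\partial_j\partial_kH_{jk},
$$
with $j,k\in\{1,2\}$, define a symmetric tensor field such that $\dv R=0$. This is a special case of Beltrami's stress functions. We take
$$
H=\frac{\eta}{2}\Big[x_3^2\big(\diag(R_1,R_2)+\eta_\delta Q\big)+R_3x_1^2\diag(1,0)\Big].
$$
Here $\eta\in C_0^\infty(\Omega)$ and $\eta_1\in C_0^\infty(\R^2)$ are $G^s$ functions equal to $1$ near the origin, $\eta_\delta=\eta_1(x_1/\delta,x_2/\delta)$, and $\delta$ is small. Then $R$ satisfies (i). Near the origin, the upper left $2\times2$ block of $R-R^0$ equals $Q$. As $\dv R=0$ and $\partial_3u=0$, the left-hand side of \eqref{sys} there is
$$
L_0u+(R-R^0):\nabla^2u=F+Q:\nabla^2u=0 .
$$
By \eqref{est}, $Z_lu\neq0$ at points arbitrarily close to the origin. This proves (ii).

Finally, $\eta$ can be chosen with $C^{k+2}$ norm bounded in terms of $k$ and $\Omega$ only, by mollifying a fixed cutoff with a Gevrey kernel. Since $Q$ vanishes to infinite order, $\eta_\delta Q\to0$ in $C^{k+2}$ as $\delta\to0$. This gives the last statement.
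\end{proof}

\section{The uniqueness theorem}

Now $\lambda,\mu,\rho,R$ are arbitrary smooth coefficients satisfying \eqref{ell}, and $\alpha_0$ is computed from their values at the origin.

\begin{thm}\label{uni}
Let $u$ solve \eqref{sys} near $0$. Then $u=0$ near $0$ in each of the following cases:

{\rm(a)} $R(0)$ is hydrostatic and $u$ vanishes to infinite order at $0$;

{\rm(b)} $0<\alpha_0\leq1$ and $u=O(\exp(-c|x|^{-\alpha'}))$ for some $c>0$ and $\alpha'>\alpha_0$.
\end{thm}

The restriction $\alpha_0\leq1$ means that $\tan^2\theta\geq1/3$. In other words, the ratio of the shear velocity to the compressional velocity varies with the direction by a factor of at most three. This holds, for instance, if all eigenvalues of $R(0)$ lie in $[-4\mu/5,4\mu/5]$. For a small stress, \eqref{a0} gives
$$
\alpha_0\sim\frac{\lambda+\mu}{\pi\mu(\lambda+2\mu)}\,(R_{\max}-R_{\min}).
$$

The proof rests on a Carleman estimate that holds for $S:\nabla^2$ and $P:\nabla^2$ with the same weight.

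\begin{lem}\label{carl}
Assume that either $\alpha=\alpha_0=0$, or $0<\alpha_0\leq1$ and $\alpha>\alpha_0$. There is a function $\psi$, smooth in a punctured neighborhood of $0$, with the following properties. In the first case $\psi=\log(1/|x|)+O(1)$, and in the second case $\psi$ is comparable to $|x|^{-\alpha}$. For every $N\in\R$ there are $C,\delta,\tau_0>0$ such that, with $\Lambda=\tau|x|^{-\alpha}$,
\begin{equation}\label{C}
\sum_{k=0}^2\int\Lambda^{3-2k}|x|^{N+2k+1/2}|\nabla^kv|^2e^{2\tau\psi}dx
\leq C\int|x|^{N+4}|A:\nabla^2v|^2e^{2\tau\psi}dx
\end{equation}
for $A=S(x)$ and $A=P(x)$, all $\tau\geq\tau_0$, and all $v\in C_0^\infty(\{0<|x|<\delta\})$.
\end{lem}

We prove the two cases of the lemma separately and then return to the theorem.

\subsection{The case of a hydrostatic stress}

Here $S(0)$ and $P(0)$ are multiples of the identity. Define $T(x)$ by $\log|x|=T+e^{T/2}$ and set $\psi=-T$. For $N=-3$, inequality \eqref{C} is H\"ormander's estimate from the proof of \cite[Theorem 17.2.6]{H3}, with his parameter $\eps$ equal to $1/2$, written in Cartesian coordinates. It is valid for every real Lipschitz symmetric matrix $A(x)$ such that $A(0)$ is a positive multiple of $I$. Since $e^\psi$ is comparable to $1/|x|$, replacing $\tau$ by $\tau-(N+3)/2$ gives \eqref{C} for any $N$.

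\subsection{The case of a non-hydrostatic stress}

Let $A$ be a constant positive definite matrix. A $C^2$ function $\psi$ with $\nu=\nabla\psi\neq0$ is called {\it $A$-pseudoconvex} if its Hessian satisfies
\begin{equation}\label{pc}
\psi''(A\xi,A\xi)+\psi''(A\nu,A\nu)\geq0
\end{equation}
for all real $\xi$ such that $\langle A\xi,\nu\rangle=0$ and $\langle A\xi,\xi\rangle=\langle A\nu,\nu\rangle$. It is {\it strictly} $A$-pseudoconvex if the inequality is strict. These notions are invariant under linear changes of variables, with $A$ transformed as the coefficient matrix of $A:\nabla^2$. They do not change if $A$ is multiplied by a positive number.

\begin{lem}\label{weight}
If $0<\alpha_0\leq1$ and $\alpha>\alpha_0$, there is a positive function $\psi\in C^\infty(\R^3\setminus0)$, homogeneous of degree $-\alpha$, which is strictly pseudoconvex for both $S(0)$ and $P(0)$.
\end{lem}

\begin{proof}
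Write $a=\alpha_0$ and $m=\cot\theta$, so that $(a+2)\theta=\pi/2$. We first construct a weight in six dimensions and then project it to $\R^3$.

For $(X,Y)\in(\R^3\times\R^3)\setminus0$, define
$$
f(X,Y)=\frac1a\re\,(m|X|+i|Y|)^{-a}\quad\text{if }|Y|\leq|X|,\qquad f(X,Y)=f(Y,X).
$$
This function is positive. It is smooth near $Y=0$ because the formula is even in $|Y|$, and likewise near $X=0$. The calculation in \eqref{hp} shows that its normal derivative on $|X|=|Y|$ vanishes. Hence $f\in C^2$. We claim that $f$ is pseudoconvex for both matrices
$$
\tilde S=\diag(I,m^{-2}I),\qquad \tilde P=\diag(m^{-2}I,I).
$$
The swap $X\leftrightarrow Y$ preserves $f$ and exchanges the two matrices. By this symmetry and continuity, it suffices to consider $0<|Y|\leq|X|$.

In the variables $(U,Y)=(mX,Y)$, the matrices become multiples of $A=\diag(I,\eps I)$, where now $\eps=1$ for $\tilde P$ and $\eps=\tan^4\theta$ for $\tilde S$. By homogeneity we may assume that $|U|+i|Y|=e^{it}$ with $0<t\leq\theta$. Put $\phi=(a+1)t<\pi/2$. Let $\Pi$ be the plane with the orthonormal basis $(U/|U|,0)$, $(0,Y/|Y|)$. The gradient of $f$ lies in $\Pi$ and equals $\nu=-(\cos\phi,\sin\phi)$. Both $A$ and $f''$ are block diagonal with respect to the decomposition $\Pi\oplus U^\perp\oplus Y^\perp$. On the last two summands, $f''$ is scalar with the eigenvalues
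\begin{equation}\label{az}
-\frac{\cos\phi}{\cos t}\qquad\text{and}\qquad-\frac{\sin\phi}{\sin t}.
\end{equation}
On a unit vector $v=(\cos\gamma,\sin\gamma)\in\Pi$,
\begin{equation}\label{pl}
f''(v,v)=(a+1)\cos\big((a+2)t-2\gamma\big).
\end{equation}

Set $\mathcal N=f''(A\nu,A\nu)/\langle A\nu,\nu\rangle$. Let $\mathcal T$ be the same quotient for a nonzero $\xi\in\Pi$ with $\langle A\xi,\nu\rangle=0$. Taking $A\xi=(-\sin\phi,\cos\phi)$, we find
\begin{equation}\label{T}
\mathcal T=-\frac{\eps K}{\cos^2\phi+\eps\sin^2\phi},\qquad K=(a+1)\cos at>0 .
\end{equation}
By the block structure, \eqref{pc} follows from the three inequalities
\begin{equation}\label{three}
\mathcal N+\mathcal T\geq0,\qquad
\mathcal N\geq\eps\,\frac{\sin\phi}{\sin t},\qquad
\mathcal N\geq\frac{\cos\phi}{\cos t}.
\end{equation}

The sum $\mathcal N+\mathcal T$ is the trace of $Af''$ on $\Pi$. It equals $(1-\eps)(a+1)\cos((a+2)t)$, which is nonnegative. This proves the first inequality. Together with \eqref{T}, it also gives $\mathcal N\geq\eps K$. Since $a\leq1$, we have $\tan at\leq a\tan t$, and therefore
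$$
\frac{\sin\phi}{\sin t}=\cos at+\sin at\cot t\leq K .
$$
This proves the second inequality. For $\eps=1$, the third one holds because $\cos\phi/\cos t\leq\cos at\leq K$.

It remains to prove the third inequality for $\eps=\tan^4\theta$. Define $\gamma\in[0,\pi/2)$ by $\tan\gamma=\eps\tan\phi$, so that $A\nu=-(\cos\phi/\cos\gamma)(\cos\gamma,\sin\gamma)$. As $\phi\leq\pi/2-\theta$,
$$
\frac{d\gamma}{dt}=\frac{(a+1)\eps}{\cos^2\phi+\eps\sin^2\phi}\leq(a+1)\tan^2\theta\leq1 .
$$
The last step holds because $a+1=(\pi/2-\theta)/\theta\leq\tan(\pi/2-\theta)/\tan\theta$. Thus $t-\gamma$ and $\phi-\gamma$ are nondecreasing functions of $t$ with values in $[0,\pi/2)$. By \eqref{pl},
$$
\mathcal N\,\frac{\cos t}{\cos\phi}
=(a+1)\,\frac{\cos t\,\cos(\phi+t-2\gamma)}{\cos\gamma\,\cos(\phi-\gamma)}
=(a+1)\,\frac{1-\tan(\phi-\gamma)\tan(t-\gamma)}{1+\tan t\,\tan(t-\gamma)} .
$$
So the third inequality is equivalent to
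$$
\tan(t-\gamma)\big[(a+1)\tan(\phi-\gamma)+\tan t\big]\leq a .
$$
The left-hand side is nondecreasing, so only $t=\theta$ has to be checked. At this point $|X|=|Y|$, and the swap turns the third inequality for $\tilde S$ into the second inequality for $\tilde P$, which is already proved. The claim follows.

We now pass to $\R^3$. Write $S,P$ for $S(0),P(0)$; these matrices commute. By \eqref{a0}, there is $\ell>0$ such that $m^{-2}\ell P\leq S\leq m^2\ell P$. Define nonnegative symmetric matrices $L_1,L_2$ by
$$
(1-m^{-4})L_1^2=S-m^{-2}\ell P,\qquad (1-m^{-4})L_2^2=\ell P-m^{-2}S .
$$
The map $L(X,Y)=L_1X+L_2Y$ satisfies
\begin{equation}\label{L}
L\tilde SL^T=S,\qquad L\tilde PL^T=\ell P .
\end{equation}
In particular, it is surjective. For $x\neq0$, set
$$
\psi_0(x)=\max\{f(X,Y):\ L(X,Y)=x\}.
$$
This function is positive and homogeneous of degree $-a$.

By \eqref{az} and \eqref{T}, including their limits at $t=0$, the Hessian of $f$ is negative definite on the tangent spaces to the level sets. Therefore $f^{-2/a}$, which is homogeneous of degree two, has a positive definite Hessian on $\R^6\setminus0$. Hence the maximum is attained at a unique point $W(x)$, and $W\in C^1$ by the implicit function theorem. The function $\psi_0\circ L-f$ is nonnegative and vanishes at $W(x)$. This gives
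$$
\nabla f(W(x))=L^T\nabla\psi_0(x).
$$
So $\psi_0\in C^2$, and then also $f''(W(x))\leq L^T\psi_0''(x)L$.

Let $\xi$ and $\nu=\nabla\psi_0(x)$ satisfy the constraints in \eqref{pc} for $A=S$. By \eqref{L}, the vectors $\tilde\xi=L^T\xi$ and $\tilde\nu=L^T\nu$ satisfy them for $\tilde S$. Therefore
$$
\psi_0''(S\xi,S\xi)+\psi_0''(S\nu,S\nu)\geq
f''(\tilde S\tilde\xi,\tilde S\tilde\xi)+f''(\tilde S\tilde\nu,\tilde S\tilde\nu)\geq0 .
$$
The same argument applies to $P$.

Since $\alpha/a>1$, the Hessian of $\psi_0^{\alpha/a}$ is a combination of $\psi_0''$ and $\nu\otimes\nu$ with positive coefficients. So this function is strictly pseudoconvex for both matrices. Approximate it in $C^2$ on the unit sphere by a smooth function, and extend the latter by homogeneity. Strict pseudoconvexity is preserved by compactness.
\end{proof}

We deduce \eqref{C} from the classical Carleman estimate \cite[Theorem 8.3.1]{H1}. If $\psi$ is smooth and strictly $A_0$-pseudoconvex on a closed annulus, then
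$$
\sum_{k=0}^2\Lambda^{3-2k}\int|\nabla^kv|^2e^{2\Lambda\psi}dx\leq C\int|A:\nabla^2v|^2e^{2\Lambda\psi}dx
$$
for $A=A_0$, all $v$ supported in the annulus, and all large constants $\Lambda$. The estimate holds with uniform constants for all real symmetric $A(x)$ close to $A_0$ in $C^\infty$, because the strict symbol inequality on which it rests is stable under such perturbations.

Take a dyadic partition of unity $\{\zeta_j\}$, with $\zeta_j$ supported in $2^{-j-1}\leq|x|\leq2^{-j+1}$. For large $j$, apply the last estimate to $(\zeta_jv)(2^{-j}x)$, with the matrix $A(2^{-j}x)$, the weight from Lemma \ref{weight}, and the parameter $\tau2^{j\alpha}$. Scale back, multiply by $2^{-jN}$, and sum over $j$. The commutators with $\zeta_j$ contribute at most
$$
C\int|x|^N\big(|v|^2+|x|^2|\nabla v|^2\big)e^{2\tau\psi}dx,
$$
which is absorbed by the left-hand side for large $\tau$. We obtain \eqref{C}, even without the factor $|x|^{1/2}$. Lemma \ref{carl} is proved.

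\medskip

{\it Proof of Theorem} \ref{uni}.
Take $\alpha=0$ in case (a) and $\alpha\in(\alpha_0,\alpha')$ in case (b). Put $d=\dv u$. System \eqref{sys} says that $S:\nabla^2u+(\lambda+\mu)\nabla d$ is a linear expression in $u$ and $\nabla u$ with smooth coefficients. From this relation and its divergence,
\begin{equation}\label{pair}
|S:\nabla^2u|\leq C(|\nabla d|+|\nabla u|+|u|),\qquad
|P:\nabla^2d|\leq C(|\nabla^2u|+|\nabla u|+|u|).
\end{equation}
Interior elliptic estimates give $|\nabla^ku(x)|\leq C_k|x|^{-k}\sup_{|x'|\leq2|x|}|u(x')|$. Hence $e^{\tau\psi}\nabla^ku$ decays faster than any power of $|x|$, for all $\tau$ and $k$. Let $\chi\in C_0^\infty(\{|x|<\delta\})$ be equal to $1$ for $|x|\leq\delta/2$. Cutting out a shrinking ball around the origin, we see that \eqref{C} applies to $\chi d$ and to the components of $\chi u$.

Apply \eqref{C} to $\chi u$ with $A=S$ and $N=-\alpha$, and multiply the result by $\tau$. Apply it to $\chi d$ with $A=P$ and $N=1$. Adding the two inequalities and using \eqref{pair}, we find that the finite quantity
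$$
\mathcal E=\int\limits_{|x|<\delta/2}\!\!|x|^{1/2}\big(\Lambda^4|u|^2+\Lambda^2|x|^2|\nabla u|^2+|x|^4|\nabla^2u|^2+\Lambda|x|^3|\nabla d|^2\big)e^{2\tau\psi}dx
$$
satisfies
$$
\mathcal E\leq C\!\!\int\limits_{|x|<\delta/2}\!\!\Big(\Lambda|x|^4\big(|\nabla d|^2+|\nabla u|^2+|u|^2\big)+|x|^5|\nabla^2u|^2\Big)e^{2\tau\psi}dx
+C_1\tau e^{2\tau b}.
$$
Here $b$ is the maximum of $\psi$ on $\delta/2\leq|x|\leq\delta$. The constant $C$ is independent of $\tau$ and of small $\delta$, while $C_1$ is independent of $\tau$. The first term on the right is at most $C\delta^{1/2}\mathcal E$. For a small $\delta$ we get $\mathcal E\leq2C_1\tau e^{2\tau b}$. Letting $\tau\to\infty$ shows that $u=0$ on the set $\{|x|<\delta/2,\ \psi>b\}$, which is a punctured neighborhood of the origin. \hfill$\Box$

\medskip

Finally, suppose that the coefficients belong to $G^s$ with $s>1$. Then every solution belongs to $G^s$ by elliptic regularity \cite{Fr}. If it vanishes to infinite order at $0$, Taylor's formula gives
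$$
|u(x)|\leq\inf_nC^{n+1}(n!)^{s-1}|x|^n\leq C\exp\big(-c|x|^{-1/(s-1)}\big).
$$
Theorems \ref{uni} and \ref{non} now yield the following.

\begin{cor}
Let $0<\alpha_0\leq1$ and
$$
s_0=1+\frac1{\alpha_0}=\frac{\pi-2\theta}{\pi-4\theta}.
$$
If the coefficients belong to $G^s$ with $1<s<s_0$, then strong unique continuation holds at $0$. For every $s>s_0$, it fails for some $G^s$ medium with the same values of $\lambda,\mu,\rho,R$ at $0$.
\end{cor}

We do not treat the endpoint $s=s_0$. For $\alpha_0>1$, Theorem \ref{non} still applies, but we do not know whether its exponent is optimal.

\end{document}
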